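\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\fT}{\mathfrak T}
\newcommand{\One}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Vect}{\mathrm{Vec}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\RMod}{RMod}
\DeclareMathOperator{\Bimod}{Bimod}
\DeclareMathOperator{\FPdim}{FPdim}

\title{Anyon condensation commutes with generalized gauging:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

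\begin{document}
\maketitle

\begin{abstract}
Wang showed that an anyon condensation which can be pulled through a
separable gauging operation commutes with that operation, as an equivalence
of marked walls. We give a shorter proof of the full theorem, including the
separability of the transported algebras and the identification of the
transported condensate. The excitations of the composite wall form an
explicit multifusion category, which we write down first. It is the product
of the condensate and the operation in either order. This produces the
pseudodistributive law with all its coherence, so no pasting diagram has to
be checked. The remaining steps use unit axioms and the semisimplicity of
Drinfeld centers in place of the Morita theory of fusion $2$-categories.
We also shorten the proof of the complete Higgs criterion.
\end{abstract}

\section{Introduction}\label{sec:intro}

A topological order in $(2+1)$ dimensions can be changed by condensing an
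algebra of bosons \cite{BS,Kong} or by gauging a symmetry. When both are
possible, one wants to know whether their order matters. For a finite group
it does not, provided the condensate has an equivariant structure. This is
a theorem of Bischoff, Jones, Lu, and Penneys \cite{BJLP}.

Wang \cite{Wang} extended this result to generalized gauging, in which the
group is replaced by a separable algebra $K$ of surface defects
\cite{GJF,KZZZ}. The equivariant structure becomes a crossing $\tau$ of the
condensate $B$ through $K$. The crossing determines a condensate $B_K$ in
the gauged phase and an operation $K_B$ in the condensed phase. The main
theorem of \cite{Wang} is an equivalence
\begin{equation}
\mathcal W_{B_K}\circ\mathcal G_K\;\simeq\;\mathcal G_{K_B}\circ\mathcal W_B
\label{eq:intro}
\end{equation}
between composites of gauging walls $\mathcal G$ and condensation walls
$\mathcal W$, together with an identification of their endpoints.

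The only earlier proof we know is the one in \cite[App.~A]{Wang}. It extends
$\tau$ to a pseudodistributive law $\lambda$ and verifies the axioms of the
law one at a time. It then forms the composite algebra $T_\lambda$ and
studies it with D\'ecoppet's theory of separable algebras in fusion
$2$-categories \cite{DSep,DMor}.

We go in the opposite direction. A crossing makes $B$ a commutative algebra
in the center of the wall category, so its modules form a tensor category
$T$. Both the condensate and the operation map to $T$, and these two maps
are all that \eqref{eq:intro} requires. The law is recovered from $T$
afterwards. Its axioms are then equations between $2$-morphisms into a
terminal object, and they hold automatically. The steps compare as follows.

\begin{center}\small
\begin{tabular}{@{}lll@{}}
\toprule
step & in \cite{Wang} & here\\
\midrule
coherence of $\lambda$ & each pasting computed & a terminal object\\
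twist of $B_K$ & standardness of Q-systems & one partial trace\\
separability & \cite[Thm.~3.1.6]{DSep}, \cite[Cor.~3.2.12]{DMor}
 & one split epimorphism\\
suspension of $B_K$ & comparison functor and retracts & definition of a module\\
endpoints & \cite[Cor.~3.2.12]{DMor} & unit axioms\\
\bottomrule
\end{tabular}
\end{center}

The argument draws on three lines of earlier work. The first is the tensor
category of modules over a commutative central algebra \cite{Sch,BN}, which
also describes condensation in enriched string-net models \cite{HBJP,EHKP}.
Our $T$ already occurs in \cite[Lemma~A.2]{Wang}, where it is introduced
after the law in order to prove separability. The second is Beck's
observation that a factorized algebra determines a distributive law
\cite{Beck}; for exact factorizations of fusion categories see
\cite{Gelaki}. The third is the principle that modules can be formed in
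stages \cite[Sec.~3.4.1]{Lurie}, \cite{DMor}, of which we prove the case
that we need. The theorems below are Wang's, as are the formulas for
$\lambda$ and for the wall comparison. Our contribution is the shorter
route to them, and we use no result of \cite{Wang}.

Section~\ref{sec:setting} fixes the setting and lists the standard facts we
use. Section~\ref{sec:square} proves the transport theorem and the commuting
square, with two formal verifications in Appendix~\ref{app}.
Section~\ref{sec:higgs}, which is not needed for the square, treats the
complete Higgs criterion. Section~\ref{sec:example} gives an example.

\paragraph{Notation.}
For an algebra $E$ in a monoidal category $R$, we write $R_E$ and ${}_ER$ for
the categories of right and left modules. The Drinfeld center is $Z(R)$, and
$\Omega$ denotes the endomorphisms of the unit of a monoidal $2$-category.
Associators are suppressed where they play no role.

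\section{Surfaces, wall categories, and crossings}\label{sec:setting}

We work in the setting of \cite{Wang}. Categories are finite semisimple
over $\mathbb C$, and tensor and module structures are unitary.

\subsection{Algebras of surface defects}

The parent anyons form a unitary modular category $\cC$ with braiding
$\sigma$. Its surface defects form the monoidal $2$-category
$\fC=\Mod(\cC)$, whose product $\otimes$ is $\boxtimes_\cC$. An algebra in
$\fC$ is a monoidal category $R$ with a braided functor $\cC\to Z(R)$, and
its unit $\eta_R$ is the underlying functor $\cC\to R$. An algebra map is a
monoidal functor that respects these central functors
\cite[Sec.~2.1]{DSep}. We use the same letter for an algebra and for its
monoidal category. An algebra in a monoidal $2$-category is \emph{separable}
if its multiplication has a right adjoint as a bimodule morphism and the
counit has a bimodule section.

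Proliferating $R$ leads to the phase with defects $\Bimod_\fC(R)$. The
\emph{marked wall} to this phase is $\RMod_R(\fC)$ with its free-module
$2$-functor $\cX\mapsto\cX\otimes R$. If we go on to proliferate an algebra
$S\in\Bimod_\fC(R)$, the composite wall consists of the $S$-modules in
$\RMod_R(\fC)$ \cite{DMor,DDual}.

The operation is an algebra $K$ that is a unitary fusion category. We write
$\iota=\eta_K$, with half-braidings
$\beta_{x,X}:\iota(x)\otimes X\to X\otimes\iota(x)$. The gauged phase is
$\fZ=\Bimod_\fC(K)$. Its anyon category $\cZ=\Omega\fZ$ is the centralizer
of $\cC$ in $Z(K)$, with reversed braiding. An object $z$ of the centralizer
acts on the regular bimodule by $X\mapsto X\otimes q(z)$, where
$q:\cZ\to K$ forgets the half-braiding.

The condensate is a condensable algebra $B\in\cC$. It is nonzero,
commutative and separable, with $\theta_B=\id$ and $m_Bm_B^\dagger=\id$. It
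need not be connected. Its suspension $A=\Sigma B$ is the algebra
$(\cC_B,\otimes_B)$, where a module $(M,\rho)$ has the left action
$\rho\,\sigma_{M,B}^{-1}$. The unit $\eta_A(x)=x\otimes B$ is called the
marking. In the same way, a condensable algebra $L\in\cZ$ is a monad on the
unit of $\fZ$. Its suspension $\Sigma L$ is the module (Eilenberg--Moore)
object of this monad, and it is an algebra whose unit is the free-module
morphism.

We use four standard facts about tensor categories.
\begin{enumerate}[label=(F\arabic*)]
\item The modules over a separable algebra in a multifusion category form a
finite semisimple category, and each is a summand of a free module
\cite[Sec.~7.8]{EGNO}. Hence a linear functor on modules is determined, up
to unique isomorphism, by its restriction to the full subcategory of free
modules. A natural transformation is determined by its components there.
\item Relative tensor products of finite semisimple module categories over
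a multifusion category exist and are finite semisimple. For a left
$\cC$-module category $\mathcal N$, the action induces an equivalence
${}_B\cC\boxtimes_\cC\mathcal N\simeq{}_B\mathcal N$, and likewise on the
other side \cite{ENO10,DSPS}.
\item A bimodule functor between such categories has a right adjoint. The
mates of its constraints make the adjoint a bimodule functor, and the unit
and counit are bimodule transformations \cite[Sec.~2]{DSPS}.
\item The center of a multifusion category $R$, which is the category of
bimodule endofunctors of $R$, is semisimple \cite[Sec.~2]{ENO05}.
\end{enumerate}

\subsection{Crossings and laws}\label{subsec:laws}

Put $D=\iota(B)$, with multiplication $m$ and unit $u$.

\begin{definition}[Crossing, {\cite[Def.~3.1]{Wang}}]\label{def:crossing}
A crossing is a natural family of unitaries
$\tau_X:D\otimes X\to X\otimes D$, $X\in K$, such that
\begin{enumerate}[label=(\alph*)]
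\item $\tau_{X\otimes Y}=(\id_X\otimes\tau_Y)(\tau_X\otimes\id_Y)$ and
$\tau_\One=\id_D$;
\item $\tau_X(m\otimes\id_X)
=(\id_X\otimes m)(\tau_X\otimes\id_D)(\id_D\otimes\tau_X)$ and
$\tau_X(u\otimes\id_X)=\id_X\otimes u$;
\item $\tau_{\iota(x)}=\beta_{x,D}^{-1}=\iota(\sigma_{x,B}^{-1})$ for
$x\in\cC$.
\end{enumerate}
The pair $(B,\tau)$ is then called a compatible condensation.
\end{definition}

A \emph{law} is an equivalence $\lambda:K\otimes A\to A\otimes K$ with
invertible $2$-morphisms
\begin{align*}
\chi_K&:\lambda(\mu_K\otimes\id)\Rightarrow
 (\id\otimes\mu_K)(\lambda\otimes\id)(\id\otimes\lambda),&
\nu&:\lambda(\eta_K\otimes\id)\Rightarrow\id\otimes\eta_K,\\
\chi_A&:\lambda(\id\otimes\mu_A)\Rightarrow
 (\mu_A\otimes\id)(\id\otimes\lambda)(\lambda\otimes\id),&
\alpha&:\lambda(\id\otimes\eta_A)\Rightarrow\eta_A\otimes\id,
\end{align*}
satisfying the axioms of a pseudodistributive law
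\cite{Marmolejo}, \cite[App.~A.1.1]{Wang}. Only two features of the axioms
matter here. Each equates two $2$-morphisms between $1$-morphisms with
target $A\otimes K$. The unit axioms express the restrictions of $\chi_K$,
$\chi_A$ and $\nu$ along $\eta_A$ through $\alpha$. A law defines the
composite algebra
\[
T_\lambda=A\otimes K,\qquad
\mu_{T_\lambda}=(\mu_A\otimes\mu_K)(\id\otimes\lambda\otimes\id),
\]
with algebra maps $\eta_A\otimes\id$ from $K$ and $\id\otimes\eta_K$ from $A$.

By (F2) we may identify $K\otimes A=K_D$ and $A\otimes K={}_DK$. Then
$\alpha_X:\lambda(X\otimes D)\cong D\otimes X$. Applying $\lambda$ to maps
between free modules therefore gives natural bijections
\begin{equation}
\Hom_K(X,Y\otimes D)\longrightarrow\Hom_K(X,D\otimes Y).
\label{eq:mate}
\end{equation}
By Yoneda's lemma these are $f\mapsto\tau_Y^{-1}f$ for unique isomorphisms
$\tau_Y$. We call $\tau$ the \emph{mate} of the law, and we call the law
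unitary if its data and its mate are unitary. The law of a compatible
condensation $(B,\tau)$ is the one with mate $\tau$. Its existence is part
of what must be proved.

\section{The composite wall and the commuting square}\label{sec:square}

Fix a compatible condensation $(B,\tau)$. An excitation of the composite
wall should be an excitation of the gauging wall on which the condensate
can end. We begin with this category and derive the rest from it.

\subsection{The composite wall comes first}

Conditions (a) and (b) say that $L=(D,\tau)$ is an algebra in $Z(K)$, and
(c) says that it lies in $\cZ$. Taking $x=B$ in (c) gives
$\tau_D=\iota(\sigma_{B,B}^{-1})$. Thus $m\tau_D=m$, and $L$ is commutative.
Its twist in $Z(K)$ is the partial trace of $\tau_D$. Unitary tensor
functors between fusion categories preserve partial traces, so the twist is
$\iota(\theta_B^{-1})=\id$. Finally, the section $m^\dagger$ is central
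because $\tau$ is unitary. Hence \emph{$L$ is condensable}, for either
orientation of the braiding.

Let $T$ be the category of $D$--$D$ bimodules $N$ in $K$ whose left action
is $\rho\,\tau_N$, where $\rho$ is the right action. As for any commutative
central algebra \cite[Sec.~5]{BN}, this formula matches right actions
bijectively with left actions, and matched actions commute. The forgetful
functors
\begin{equation}
K_D\xleftarrow{\ \cong\ }T\xrightarrow{\ \cong\ }{}_DK
\label{eq:forget}
\end{equation}
are therefore isomorphisms. By (a), $T$ is closed under $\otimes_D$.

\begin{lemma}[The composite wall]\label{lem:corner}
The category $T$ is a unitary multifusion category and an algebra in $\fC$.
The functors
\[
i_K:K\to T,\quad X\mapsto X\otimes D,\qquad\qquad
i_A:A\to T,\quad M\mapsto\iota(M)
\]
are unitary algebra maps.
\end{lemma}

\begin{proof}
By (b), $\tau_X:D\otimes X\to i_K(X)$ is an isomorphism of left modules, so
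$i_K(X)$ is free on both sides. Hence
\begin{equation}
i_K(X)\otimes_DN\cong X\otimes N,\qquad N\otimes_Di_K(X)\cong N\otimes X,
\label{eq:actions}
\end{equation}
as right modules and as left modules respectively. The right action on
$N\otimes X$ is $(\rho\otimes\id)(\id\otimes\tau_X^{-1})$. In particular
$i_K$ is monoidal. Free modules thus have duals, and so do their summands.
By (F1), $T$ is multifusion. It inherits a unitary structure from the
$D$--$D$ bimodules, since $\tau$ is unitary.

For $x\in\cC$, naturality of $\beta_{x,-}$ along $\rho$ gives
\[
\beta_{x,N}(\id\otimes\rho)
=(\rho\otimes\id)(\id\otimes\beta_{x,D})(\beta_{x,N}\otimes\id).
\]
By (c), this says that $\beta_{x,N}$ is a module map between the two
objects in \eqref{eq:actions}, for $X=\iota(x)$. The identities satisfied by
$\beta$ pass from $N\otimes N'$ to its quotient $N\otimes_DN'$. So $\beta$
makes $i_K\iota$ a central functor. On $N=i_K(X)$ it is
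$i_K(\beta_{x,X})$, again by (c), and $i_K$ is an algebra map.

The same construction, applied to $(\cC,B,\sigma_{-,B}^{-1})$ in place of
$(K,D,\tau)$, yields $A$. The tensor functor $\iota$ sends $B$ to $D$ and
$\sigma$ to $\beta$, and by (c) it sends $\sigma_{-,B}^{-1}$ to $\tau$. It
therefore induces an algebra map $A\to T$, which is $i_A$.
\end{proof}

\subsection{Reading off the law}

The two outer categories in \eqref{eq:forget} are $K\otimes A$ and
$A\otimes K$. The law is the passage from one to the other.

\begin{lemma}[Factorization]\label{lem:law}
There is a unitary law $\lambda$ with mate $\tau$, and an equivalence of
algebras $T_\lambda\simeq T$ that carries $\eta_A\otimes\id$ to $i_K$ and
$\id\otimes\eta_K$ to $i_A$.
\end{lemma}

\begin{proof}
Put $p=\mu_T(i_A\otimes i_K)$ and $p'=\mu_T(i_K\otimes i_A)$. By
\eqref{eq:actions}, $p(M\boxtimes X)$ is the left module
$\iota(M)\otimes X$, and $p'(X\boxtimes M)$ is the right module
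$X\otimes\iota(M)$. By (F2) and \eqref{eq:forget}, both $p$ and $p'$ are
equivalences.

Consider the slice $2$-category $\fC/T$. Its objects are $1$-morphisms
$f:\cX\to T$. A $1$-morphism from $f$ to $g$ is a $1$-morphism $h$ of $\fC$
with an isomorphism $gh\cong f$, and $2$-morphisms must respect these
isomorphisms. The algebra structure of $T$ makes $\fC/T$ monoidal, with
product $\mu_T(f\otimes g)$. An algebra in $\fC/T$ is an algebra in $\fC$
with an algebra map to $T$. Thus $A$ and $K$ are algebras in $\fC/T$, and
their two products are $p$ and $p'$.

Since $p$ is an equivalence, $A\otimes K$ is \emph{terminal} in $\fC/T$.
Every object has a $1$-morphism to it, and any two such $1$-morphisms are
related by exactly one $2$-morphism. This gives $\lambda=p^{-1}p'$, and it
gives the invertible $2$-morphisms $\chi_K,\chi_A,\nu,\alpha$. Every axiom
holds, because its two sides are parallel $2$-morphisms into the terminal
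object.

The law lives in $\fC/T$, and hence so do $T_\lambda$ and the two algebra
maps into it. This means that $p:T_\lambda\to T$ is an algebra map, and that
it carries these two maps to $i_K$ and $i_A$. All the data are unitary,
since they are pulled back from unitary constraints along $p$.

It remains to find the mate. By \eqref{eq:forget} and \eqref{eq:actions},
$\lambda(N,\rho)=(N,\rho\,\tau_N)$ and $\alpha_X=\tau_X^{-1}$. Let $\bar f$
be the module map extending $f:X\to Y\otimes D$. Then \eqref{eq:mate} sends
$f$ to $\tau_Y^{-1}\bar f\,\tau_X(u\otimes\id)$, which is $\tau_Y^{-1}f$
by (b).
\end{proof}

A law is determined by its mate, and the mate of every unitary law is a
crossing (Appendix~\ref{app:law}). The lemma therefore applies whether the
input is given as $\tau$ or as $\lambda$. From now on we identify
$T_\lambda$ with $T$.

\subsection{Proliferating in two steps}

Let $R$ be $K$, $A$, or the unit algebra $\cC$, and let $i_R:R\to T$ be its
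map to $T$. Restriction along $i_R$ makes $T$ an $R$--$R$ bimodule. With the
multiplication $T\otimes_RT\to T$ and the unit $i_R$, it is an algebra $S_R$
in $\Bimod_\fC(R)$. Thus $S_\cC=T$, and the transported algebras of
\cite{Wang} are
\[
A_K:=S_K\in\fZ,\qquad K_B:=S_A\in\Bimod_\fC(A).
\]

\begin{lemma}[Two steps]\label{lem:stages}
Restriction along $i_R$ gives equivalences
\[
\RMod_T(\fC)\simeq\RMod_{S_R}\bigl(\RMod_R(\fC)\bigr),\qquad
\Bimod_\fC(T)\simeq\Bimod_{\Bimod_\fC(R)}(S_R).
\]
They preserve underlying objects and take $\otimes_T$ to $\otimes_{S_R}$.
The second is monoidal, and the first respects the left action of $\fC$ and
the right action of bimodules.
\end{lemma}

The reason is that, by the unit axioms, $R$ can act on an $S_R$-module only
through $i_R$. Appendix~\ref{app:stages} writes this out.

\begin{lemma}[Separability]\label{lem:separable}
The algebras $T$, $A_K$ and $K_B$ are separable.
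\end{lemma}

\begin{proof}
By (F2) and (F3), the multiplication $\mu:T\otimes_RT\to T$ has a right
adjoint as a morphism of $T$--$T$ bimodules. Its counit $\varepsilon$ is a
morphism between bimodule endofunctors of $T$, that is, a morphism in
$Z(T)$. Every object of $T$ has the form $\mu(N\boxtimes\One)$, so by the
triangle identity every component of $\varepsilon$ is an epimorphism. Hence
$\varepsilon$ is an epimorphism in $Z(T)$, and by (F4) it has a section. The
section is $\cC$-linear, because $\cC$ acts through $T$. By
Lemma~\ref{lem:stages}, the adjunction and the section are data of
$S_R$--$S_R$ bimodules.
\end{proof}

This splitting is the easy direction of the criterion in
\cite[Thm.~3.1.6]{DSep}, applied to the three algebras at once.

\subsection{What condenses in the gauged phase}

The transported condensate $B_K\in\cZ$ is defined as the monad of the unit
$i_K:K\to A_K$ and its right adjoint in $\fZ$.

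\begin{theorem}[Transport, {\cite[Thm.~3.2]{Wang}}]\label{thm:transport}
The algebra $B_K$ is the condensable algebra $L=(\iota(B),\tau)$. In
particular $q(B_K)\cong\iota(B)$ as algebras, and $\FPdim B_K=\FPdim B$.
There is an equivalence of algebras $A_K\simeq\Sigma B_K$ that carries $i_K$
to the free-module morphism.
\end{theorem}

\begin{proof}
The actions of $K$ on $A_K$ are $X\triangleright N=X\otimes N$ and
$N\triangleleft X=N\otimes X$, by \eqref{eq:actions}. The right adjoint of
$i_K$ forgets the $D$-action. So $B_K$ is the monad $-\otimes D$, with
multiplication $m$, unit $u$, and constraint
$\id\otimes\tau_Y:(X\otimes D)\otimes Y\to(X\otimes Y)\otimes D$. This is
$L$. The dimensions agree because $q$ and $\iota$ are tensor functors.

A $K$--$K$ bimodule morphism $M\to A_K$ is a bimodule morphism $h:M\to K$
with a natural $D$-action on its values, such that the constraints of $h$
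are $D$-linear. By the formulas for $\triangleright$ and $\triangleleft$,
the last condition says that the action is a bimodule transformation
$L\circ h\Rightarrow h$. Transformations between such morphisms are those
that commute with the action. This is the universal property of the module
object of $L$, with $i_K$ as its free-module morphism.

We now have two multiplications on this object with unit $i_K$, that of
$A_K$ and that of $\Sigma L$. An Eckmann--Hilton argument shows that they
agree. For any such multiplication $*$, the unitors give
$i_K(X)*N\cong X\triangleright N$ and $N*i_K(Y)\cong N\triangleleft Y$. They
induce the same isomorphism $i_K(X)*i_K(Y)\cong i_K(X\otimes Y)$. For
arbitrary module maps $f:i_K(X)\to i_K(X')$ and $g:i_K(Y)\to i_K(Y')$, their
naturality gives
\[
f*g=(f*\id)(\id*g)=(f\triangleleft Y')(X\triangleright g).
\]
The unit triangle fixes the associator on free modules. None of this
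depends on $*$, so (F1) gives an isomorphism between the two algebra
structures. On free modules it is composed of unitors, and so it respects
the balancing and the $K$-actions.
\end{proof}

\subsection{Closing the square}

The four walls are the $2$-functors
\[
\mathcal G_K=-\otimes K,\qquad\mathcal W_B=-\otimes A,\qquad
\mathcal W_{B_K}=-\otimes_KT_\lambda,\qquad
\mathcal G_{K_B}=-\otimes_AT_\lambda .
\]
The first two start from $\fC$. The last two start from $\RMod_K(\fC)$ and
$\RMod_A(\fC)$, and they end in $\RMod_{T_\lambda}(\fC)$.

\begin{theorem}[Commuting square, {\cite[Thm.~3.3]{Wang}}]\label{thm:square}
For every compatible condensation, $T_\lambda$, $A_K$ and $K_B$ are
separable, $\mathcal W_{B_K}$ is the condensation wall of $B_K$, and
$\mathcal G_{K_B}$ is the gauging wall of $K_B$. There is a unitary left
$\fC$-module $2$-natural equivalence
\[
\Xi_\lambda:\mathcal W_{B_K}\circ\mathcal G_K
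\overset{\simeq}{\Longrightarrow}\mathcal G_{K_B}\circ\mathcal W_B ,
\]
obtained by identifying both sides with $\cX\mapsto\cX\otimes T_\lambda$.
There are also monoidal equivalences
\begin{equation}
\Bimod_{\Bimod_\fC(K)}(A_K)\simeq\Bimod_\fC(T_\lambda)
\simeq\Bimod_{\Bimod_\fC(A)}(K_B).
\label{eq:endpoints}
\end{equation}
The identification of the two composite walls preserves their markings and
the actions of $\fC$ and of the final phase $\fT=\Bimod_\fC(T_\lambda)$.
\end{theorem}

\begin{proof}
Separability is Lemma~\ref{lem:separable}. Lemma~\ref{lem:stages}, for $R=K$
and $R=A$, gives \eqref{eq:endpoints}. It also identifies each composite
wall with $\RMod_T(\fC)$, compatibly with both actions. Under this
identification the free $S_R$-module on $M$ is $M\otimes_RT$. For $R=A$ this
is the gauging wall of $K_B$. For $R=K$ it is the condensation wall of
$B_K$, by Theorem~\ref{thm:transport}.

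The unitor $R\otimes_RT\simeq T$ gives a unitary equivalence of right
$T$-modules
\[
e_{R,\cX}:(\cX\otimes R)\otimes_RT\longrightarrow\cX\otimes T,\qquad
v\boxtimes r\boxtimes N\longmapsto v\boxtimes\bigl(i_R(r)\otimes_DN\bigr).
\]
It is the identity on the factor $\cX$. It is therefore $2$-natural in $\cX$
and commutes with tensoring on the left. It carries the composite unit
$v\mapsto v\boxtimes\One\boxtimes\One$ of the two free--forgetful
adjunctions to the unit $v\mapsto v\boxtimes\One$ of the adjunction for $T$,
so it preserves the marking. Set $\Xi_{\lambda,\cX}=e_{A,\cX}^{-1}e_{K,\cX}$.
\end{proof}

\section{When the final phase is trivial}\label{sec:higgs}

The complete Higgs criterion of \cite{Wang} is a dimension count with two
inputs. There they are derived from the structure theory of \cite{DNO}. We
keep the count, and obtain the inputs from naturality and from one entry of
an $S$-matrix identity.

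Write $|\mathcal E|=\sqrt{\FPdim\mathcal E}$. A connected condensable
algebra $E$ in a modular category $\mathcal E$ satisfies
$|\mathcal E_E^{\loc}|=|\mathcal E|/\FPdim E$ \cite[Cor.~3.32]{DMNO}. Thus
$\FPdim E\le|\mathcal E|$, and $E$ is called Lagrangian if equality holds.
Let $d\in\cC$ and $a\in\cZ$ be the images of $\One\in K$ under the right
adjoints of $\iota$ and $q$. They are connected condensable algebras
\cite[Lemma~3.5]{DMNO}. Put
\[
\delta=\FPdim d,\qquad\kappa=\FPdim a,\qquad\cM=\cC_d^{\loc},\qquad
n=\dim\Hom_\cC(d,B).
\]

\begin{lemma}[Absorption]\label{lem:absorb}
The algebra $B$ centralizes $d$, and $|\cZ|=\kappa\,|\cM|$.
\end{lemma}

\begin{proof}
Let $\epsilon:\iota(d)\to\One$ be the counit. By adjunction and duality, the
map $f\mapsto(\epsilon\otimes\id_D)\iota(f)$ is injective on
$\Hom_\cC(B\otimes d,d\otimes B)$. Both $\beta_{B,-}$ and $\tau$ are
half-braidings on $D$, so naturality along $\epsilon$ gives
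\[
(\epsilon\otimes\id_D)\beta_{B,\iota(d)}=\id_D\otimes\epsilon
=(\epsilon\otimes\id_D)\tau_{\iota(d)}.
\]
Here $\beta_{B,\iota(d)}=\iota(\sigma_{B,d})$ and
$\tau_{\iota(d)}=\iota(\sigma_{d,B}^{-1})$. Hence
$\sigma_{B,d}=\sigma_{d,B}^{-1}$.

The numbers $W_{xz}=\dim\Hom_K(\iota(x)\otimes q(z),\One)$ are the
multiplicities of the canonical Lagrangian algebra in
$Z(K)\simeq\cC\boxtimes\cZ^{\mathrm{rev}}$ \cite{DMNO}. The multiplicity
matrix of such an algebra intertwines the normalized $S$-matrices,
$S^\cC W=WS^\cZ$ \cite{LWW}, \cite[Thm.~3.3]{Kaw}. The $(\One,\One)$ entry
reads $\delta/|\cC|=\kappa/|\cZ|$, and $|\cM|=|\cC|/\delta$.
\end{proof}

The free-module functor is braided on the centralizer of $d$. So
$\overline B=B\otimes d$ is a condensable algebra in $\cM$, of dimension
$\FPdim B$. It has $\dim\Hom_\cC(\One,B\otimes d)=n$ connected components
$\overline B_j$.

\begin{theorem}[Complete Higgs criterion, {\cite[Thm.~4.3]{Wang}}]
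The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\fT\simeq2\Vect$;
\item $L$ is Lagrangian in $\cZ$;
\item $L$ is connected, $n=\kappa$, and each $\overline B_j$ is Lagrangian
in $\cM$.
\end{enumerate}
In this case let $B_1,\dots,B_r$ be the connected components of $B$ and put
$n_i=\dim\Hom_\cC(d,B_i)$. Then $n_i\ge1$, $\sum_in_i=\kappa$,
$|\cC_{B_i}^{\loc}|=\delta/n_i$, and $\kappa/\delta\le r\le\kappa$.
\end{theorem}

\begin{proof}
For a fusion category with a central functor from a modular category, the
$2$-category of bimodules is connected, so it is $\Mod$ of its anyon
category \cite[Lemmas~3.2.1 and~3.2.5]{DCen}. Hence $\fZ\simeq\Mod(\cZ)$,
and Section~\ref{sec:square} gives $\fT\simeq\Bimod_{\Mod(\cZ)}(\cZ_L)$. Its
anyons are $\cZ_L^{\loc}$, by \cite[Cor.~3.30]{DMNO} applied to each
component of $L$. For connected $L$ the same result on bimodules gives
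$\fT\simeq\Mod(\cZ_L^{\loc})$. Thus (i) and (ii) are equivalent.

Let $L$ be connected. By adjunction,
\[
n=\dim\Hom_K(D,\One)=\dim\Hom_\cZ(a,L)=\dim\Hom_{\cZ_L}(a\otimes L,L).
\]
This is the multiplicity of the unit in an object of dimension $\kappa$, so
$n\le\kappa$. Therefore
\[
\FPdim L=\sum_{j=1}^n\FPdim\overline B_j\le n|\cM|\le\kappa|\cM|=|\cZ|.
\]
Equality of the two ends is (ii), and equality at both steps is (iii).

In that case $B_i\otimes d$ has $n_i\ge1$ Lagrangian components, so
$\FPdim B_i=n_i|\cC|/\delta$ and $|\cC_{B_i}^{\loc}|=\delta/n_i$. In
particular $1\le n_i\le\delta$. Summing over $i$ gives
$r\le\kappa\le r\delta$.
\end{proof}

\section{An example}\label{sec:example}

Take $\cC=\Vect$ and $K=\Vect_G$, and let $B$ be the algebra of functions on
$G/H$. The crossing through an object of degree $g$ sends the point function
at $x$ to the point function at $g^{-1}x$.

A simple $D$--$D$ bimodule in $K$ is a triple $(x,g,y)$ consisting of a left
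support, a degree, and a right support. It lies in $T$ exactly when $x=gy$.
So $T$ is the category of vector spaces graded by the action groupoid of $G$
on $G/H$. An arrow of this groupoid can be labelled by $(g,y)$ or by
$(x,g)$. These two labellings are the two sides of \eqref{eq:forget}, and
the law is the change of label $\lambda(g\boxtimes y)=gy\boxtimes g$. Its
coherence is the associativity of the groupoid. The groupoid is equivalent
to the group $H$, so both routes end in $H$-gauge theory, in agreement with
\cite{BJLP} and \cite[App.~C]{Wang}.

\section{Discussion}

\paragraph{The role of the crossing.}
The crossing provides the tensor product of $T$ and makes $i_K$ and $i_A$
algebra maps. Lemmas~\ref{lem:stages} and~\ref{lem:separable} and the wall
comparison hold for any two algebra maps from multifusion categories into a
common one. What is special to a compatible condensation is that one of the
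maps is a free-module functor. This is why the second step of that route is
an anyon condensation.

\paragraph{Weaker hypotheses.}
Section~\ref{sec:square} does not use the modularity of $\cC$. It uses the
simplicity of the unit of $K$ only for the twist and the dimension of $L$.
The square and the separability of the three algebras therefore hold for a
unitary multifusion operation over any unitary braided fusion category, with
$B_K$ a commutative separable algebra. Section~\ref{sec:higgs} needs both
hypotheses.

\appendix
\section{Consequences of the unit axioms}\label{app}

We use freely the redundant unit triangles of algebras and modules, which
follow from the other axioms by Kelly's argument \cite{Kelly},
\cite[Sec.~1]{DSep}.

\subsection{A law and its mate}\label{app:law}

\emph{The mate determines the law.}
Through $\alpha$, equation \eqref{eq:mate} prescribes $\lambda$ on free
modules and on all maps between them. By (F1), two laws with the same mate
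are related by a unique isomorphism $\lambda\cong\lambda'$ that takes
$\alpha$ to $\alpha'$. It is $\cC$-linear because $\alpha$ and $\alpha'$
are. The unit axioms express the components of $\chi_K,\chi_A,\nu$ on free
modules through $\alpha$. By (F1) again, the isomorphism respects these
$2$-morphisms too.

\emph{The mate of a unitary law is a crossing.}
The algebra map $K\to T_\lambda={}_DK$ is the free-module functor, and it is
a morphism of $K$--$K$ bimodules. By (F3), its monad $D\otimes-$ is a monad
on the regular bimodule. It is thus an algebra in $\cZ$ with underlying
algebra $D$, and its half-braiding satisfies (a)--(c). The constraint
$X\otimes D\to D\otimes X$ of this monad is adjoint to the action of $X$ on
the counit $m:D\otimes D\to D$. Since $K$ acts on the left of $T_\lambda$
through $\lambda$, that action is $\lambda(\id_X\otimes m)$. The constraint
is therefore the image of $\id_{X\otimes D}$ under \eqref{eq:mate}, which is
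$\tau_X^{-1}$. So the half-braiding is the mate.

\subsection{Proof of Lemma~\ref{lem:stages}}\label{app:stages}

Write $S=S_R$ and $\bar r=i_R(r)$. We use variables $v\in M$, $r\in R$ and
$t\in T$, denote the product of $T$ by juxtaposition, and suppress the
constraints of $T$ and $i_R$. All functors and transformations below are
$1$- and $2$-morphisms of $\fC$. Restriction gives a $T$-module the action
$v\triangleleft r=v\cdot\bar r$, and it uses the associator of the
$T$-action for every constraint that involves $R$. We show that there are no
other possibilities.

\emph{Objects.}
By the universal property of $\otimes_R$, an $S$-module is an $R$-module
$(M,\triangleleft)$ with an action $(v,t)\mapsto v\cdot t$ and isomorphisms
\begin{align*}
\mathsf a&:(v\cdot t)\cdot t'\to v\cdot(tt'),&
\mathsf u&:v\triangleleft r\to v\cdot\bar r,\\
\mathsf b&:(v\triangleleft r)\cdot t\to v\cdot(\bar rt),&
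\mathsf s&:(v\cdot t)\triangleleft r\to v\cdot(t\bar r).
\end{align*}
These are the associator, the unitor, the balancing, and the $R$-linearity
of the action. The data $\mathsf a$ and $\mathsf u_{v,\One}$ make $M$ a
$T$-module. The two unit triangles read
\[
\mathsf b_{v,r,t}=\mathsf a_{v,\bar r,t}\circ(\mathsf u_{v,r}\cdot t),\qquad
\mathsf s_{v,t,r}=\mathsf a_{v,t,\bar r}\circ\mathsf u_{v\cdot t,r}.
\]
Given the second, the $R$-linearity of $\mathsf u$ says that
$(\id_M,\mathsf u)$ is an equivalence between $(M,\triangleleft)$ and the
restricted $R$-module. After transport along it, $\mathsf u$ is the identity
and $\mathsf b$ and $\mathsf s$ are components of $\mathsf a$. So every
$S$-module is equivalent to a restriction.

\emph{Morphisms.}
An $S$-module morphism between restrictions has a $T$-linearity constraint
$\psi$ and an $R$-linearity constraint $\phi$. Its unit axiom reads
$\phi_{v,r}=\psi_{v,\bar r}$. Once $\phi$ is defined by this formula, the
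other axioms involving $R$ are the axioms of $\psi$ with some variables in
the image of $i_R$. For the same reason a $T$-linear transformation is
$R$-linear. Restriction is therefore an isomorphism on Hom-categories, which
proves the first equivalence. It commutes with the left action of $\fC$,
since it does not change underlying objects.

\emph{Bimodules.}
Apply the same argument to each side. Four constraints remain, which commute
a left action of $R$ or $T$ with a right action of $R$ or $T$. Let
$\mathsf z_{t,v,t'}:(t\cdot v)\cdot t'\to t\cdot(v\cdot t')$ be the one for
the two $T$-actions. The unit triangles for $\mathsf z$ say that the two
mixed constraints are $\mathsf z_{\bar r,v,t'}$ and
$\mathsf z_{t,v,\bar r'}$. The unitors are $R$--$R$ bimodule
transformations, so the last constraint is $\mathsf z_{\bar r,v,\bar r'}$.
This proves the second equivalence.

\emph{Products.}
An $S$-balanced morphism out of $M\otimes_RN$ is a morphism out of
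$M\otimes N$ with an $R$-balancing and a compatible $T$-balancing. The unit
axiom says that the first is the value of the second at $t=\bar r$. The
compatibility then follows from the axioms of the $T$-balancing. So
$S$-balanced morphisms are the same as $T$-balanced morphisms, and this
holds for any number of factors. Iterated products over $S$ and over $T$
thus have the same universal property. The associators, unitors and their
coherence cells are defined by these universal properties. Hence the second
equivalence is monoidal, and the first respects the right action of
bimodules.\qed

\end{document}
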